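\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Gravitational decoherence of quantum registers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much quantum information an ensemble of qubits loses to the quantum fluctuations of the metric outside a Schwarzschild black hole of mass $M$. The qubits are clocks with energy splittings of order $\mu$, coupled through their proper time to linearized gravitons in the Unruh state. Each clock by itself decoheres at a constant rate. Nevertheless, after a time $T$, a register of $N$ static clocks at radius $R$ has gained an entropy of at most $(\ln\Theta)^3/24\xi^2$ to leading order, where $\Theta=\mu^2T/M$ and $\cosh\xi=R/M-1$. The remainder of the register can be used, without error correction, to store quantum information. For clocks on a circular orbit the loss is $(\ln\Theta)^2/4\xi$, with $\xi$ an explicit tunnelling exponent. Both laws are sharp, including their constants: when the positions and splittings are random, no encoding does better. The optimal lifetime of such a passive memory therefore grows exponentially in $N^{1/3}$ for static clocks, and in $N^{1/2}$ for orbiting ones.
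\end{abstract}

\maketitle

\section{Introduction}

A black hole is a source of gravitational noise that cannot be switched off. A nearby superposition of two different mass distributions loses its coherence at a constant rate. It is tempting to conclude that a quantum memory outside a black hole is erased as soon as this rate has had time to act. In this paper we show that this conclusion fails by a wide margin, and we calculate how much of the memory is erased.

A comparison with optics indicates what to expect. Suppose that a screen is examined from a distance $z$ through its evanescent field alone. A pattern with wave number $k$ arrives with amplitude $e^{-kz}$, while an exposure of duration $T$ improves the signal-to-noise ratio by $\sqrt T$. Only of order $(\ln T)^2$ patterns become visible, and each is read to about $\ln T$ digits. The detector thus learns of order $(\ln T)^3$ bits, however detailed the screen may be. This is the counting behind the metric entropy of analytic functions \cite{KT}. We will find that a horizon is a detector of this kind.

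Kok and Yurtsever \cite{KY} studied a qubit whose phase follows its proper time in a fluctuating metric. For a qubit orbiting a black hole, they postulated a Gaussian distribution of the hole's mass and derived the resulting decoherence and phase drift. They also observed, in a flat-space model, that qubits exposed to one and the same fluctuation have decoherence-free subspaces \cite{DFS}. Danielson, Satishchandran and Wald later showed that no postulate is needed: the quantized gravitational field decoheres stationary superpositions near any Killing horizon \cite{DSW}, and the effect is governed by the local two-point function \cite{DSWlocal}. Gralla and Wei found exact rates in the scalar and electromagnetic analogues \cite{GW}. Biggs and Maldacena, and recently Kobayashi, expressed the gravitational rate for a distant laboratory through the quadrupole noise of the hole \cite{BM,Kobayashi}.

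The effect has also been examined from the side of quantum information. The best way to close a superposition was found in Ref.~\cite{DKSW}, its use for teleportation in Ref.~\cite{KFP}, and its relation to the information behind the horizon in Ref.~\cite{DS}. Rey described the soft-photon channel by a Gram matrix \cite{Rey}. In a nonrelativistic setting, Hamann, Sekatski and D\"ur constructed approximate decoherence-free subspaces against distant noise sources \cite{HSD}. To our knowledge, none of this work determines how many qubits a black hole takes from a large system, or how long an encoded state can survive.

We work in Planck units, and write $f=1-2M/r$. Our register consists of $N$ clocks at areal radius $R$, at points $\bm n_j$ of a space $X$ of dimension $d$ that rotates with angular velocity $\varpi$. We consider two arrangements. A {\em static} register has $X=S^2$, $\varpi=0$ and $R>2M$. An {\em orbiting} register lies on one circular geodesic, so that $X=S^1$, $\varpi=\sqrt{M/R^3}$ and $R>3M$. Exciting clock $j$ adds the Killing energy $\mu g_j$, where $0<g_j\le1$ and $\mu\le1$.

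As in Refs.~\cite{DSW,DSWlocal}, each basis state $s\in\{0,1\}^N$ acts as a prescribed conserved source $\sum_js_jT_j^{\mu\nu}$ for the linearized field $h_{\mu\nu}$, and the apparatus keeps no record of $s$. The source is present for a time of order $T$. If $|U\rangle$ is the Unruh state \cite{Unruh}, the evolution is
\begin{equation}\label{evolution}
 |s\rangle|U\rangle\to|s\rangle|v_s\rangle ,\qquad
 |v_s\rangle=e^{i\theta_s}e^{i\sum_js_j\mathcal B_j}|U\rangle ,
\end{equation}
with $\mathcal B_j=\frac12\int T_j^{\mu\nu}h_{\mu\nu}\,dV$. For a geodesic clock of frequency $\Omega$, this is the proper-time phase $-\Omega\,\delta\tau$ on which Ref.~\cite{KY} is based. The known phases $\theta_s$ contain the free evolution and the mutual gravitation of the clocks. The density matrix element $\rho_{ss'}$ is multiplied by $G_{ss'}=\langle v_{s'}|v_s\rangle$. Since the state of the field is Gaussian,
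\begin{equation}\label{gram}
 |G_{ss'}|=e^{-\|s-s'\|^2/2},\quad
 \|u\|^2\equiv\Bigl\langle\Bigl(\sum_ju_j\mathcal B_j\Bigr)^2\Bigr\rangle .
\end{equation}

Our results are expressed through $\Theta=\mu^2T/M$ and
\begin{equation}\label{Sigma}
 \Sigma(\Theta)=\begin{cases}
 (\ln\Theta)^3/24\xi^2 & \text{(static)},\\[2pt]
 (\ln\Theta)^2/4\xi & \text{(orbiting)}.
 \end{cases}
\end{equation}
Here $\xi=\xi(\varpi)$, where $\xi(b)$ is the smaller of
\begin{equation}\label{xi}
 \xi_\pm(b)=\left|\int_R^{r_\pm}\frac{dr}{f}\sqrt{\frac{f}{r^2}-b^2}\,\right| ,
\end{equation}
and $r_-<R<r_+$ are the zeros of the square root. For a static register $r_+=\infty$ and $\cosh\xi=R/M-1$.

We let $\Theta$ and $N$ tend to infinity with $R/M$ fixed and $\ln N=o(\ln\Theta)$. We will prove the following.

(i) For all positions and splittings, an initially pure state of the register ends with entropy at most $[1+o(1)]\Sigma$. There is a subspace of dimension at least $2^Ne^{-[1+o(1)]\Sigma}$ on which the evolution is a known unitary, up to an error $1/N$.

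(ii) Call the register {\em generic} if the $\bm n_j$ are uniform on $X$ and the $g_j$ are uniform on $[1-\Delta,1]$, all independently, for some fixed $0<\Delta<1$. Let $W=\min(\Sigma,N\ln2)$. With probability tending to one, the state $[(|0\rangle+|1\rangle)/\sqrt2]^{\otimes N}$ of a generic register ends with entropy $[1+o(1)]W$. Moreover, every encoding of a $D$-level system, followed after storage by any recovery, has entanglement fidelity
\begin{equation}\label{converse}
 F\le 2^Ne^{-[1-o(1)]W}/D .
\end{equation}

(iii) If in addition $\Sigma\ge(1+\epsilon)N\ln3$ for a fixed $\epsilon>0$, then $F\le[1+o(1)]/D$ with probability tending to one. This is the fidelity of a classical memory.

We derive the noise felt by the clocks in Sec.~\ref{sec:noise}, and its dependence on the multipole order in Sec.~\ref{sec:barrier}. Statement (i) is proved in Sec.~\ref{sec:protected}, and statements (ii) and (iii) in Sec.~\ref{sec:generic}. Throughout, $C$ and $c$ are positive constants. They may depend on fixed parameters, but not on $N$, $T$ or the multipole order.

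\section{Metric fluctuations outside a black hole}\label{sec:noise}

\subsection{The decoherence model}

A gravitational source must be conserved, so we have to include the stresses that hold the clocks and the currents that excite them. We place these on a thin shell at $r=R$. Conservation of its surface stress tensor $t^{ab}$ means that $D_at^{ab}=0$, and that the contraction of $t^{ab}$ with the extrinsic curvature vanishes. The second condition ties the isotropic pressure $p$ to the energy density $\sigma$:
\begin{equation}\label{pressure}
 2p=\frac{M\sigma}{R-2M}.
\end{equation}

For each spherical harmonic with $\ell\ge2$, we may prescribe $\sigma$ and the odd-parity momentum density as arbitrary functions of time. The continuity equation then fixes the even-parity momentum density. The two Euler equations fix the two trace-free stresses, because the divergence of a tensor harmonic is a nonzero multiple of the corresponding vector harmonic. These steps involve only time derivatives of the data, so the completed source is unique and has the same support in time.

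We prescribe the Killing energy per unit solid angle, $\varepsilon=\sqrt f R^2\sigma$, to be the $\ell\ge2$ part of
\begin{equation}\label{source}
 \varepsilon=\mu\,\chi(t/T)\sum_js_jg_j\,\delta^2\bigl(\bm n,\bm n_j(t)\bigr).
\end{equation}
Here $\chi$ is a fixed, real, smooth function of compact support that equals one on an interval. The odd-parity momentum density is $\chi(t/T)$ times that of the corresponding point masses. By uniqueness, while $\chi=1$ an orbiting source is exactly the $\ell\ge2$ part of a set of freely falling particles.

The multipoles $\ell\le1$ do not couple to gravitons. We take them to be independent of $s$, which means that the excitation energy is drawn from a smooth ballast on the shell. The mass fluctuation of Ref.~\cite{KY} is an $\ell=0$ perturbation, and it drops out.

Since the source is conserved, we may evaluate $\mathcal B_j$ in the Regge-Wheeler gauge. The even-parity components tangent to the shell are $h_{tt}=fH$ and $h_{AB}=r^2K\Omega_{AB}$, where $\Omega_{AB}$ is the metric of the unit sphere. Momenta and trace-free stresses do not couple to these. Using Eq.~(\ref{pressure}), the even-parity coupling is $\int dt\,d^2n\,\varepsilon\,\Phi$, with
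\begin{equation}\label{Phi}
 \Phi=\frac12\left(H+\frac{M}{R-2M}\,K\right).
\end{equation}
This field has a simple meaning. If we displace the shell by $\delta r=-RK/2$ so as to keep its area element fixed, then $-\Phi$ is the fractional change in the rate of a static clock. An orbiting clock has the additional odd-parity coupling $\mu g_j\varpi\int dt\,\chi\,h_{t\phi}/f$.

\subsection{The noise spectrum}

We use the standard master functions \cite{MP,HE}. With $x$ the tortoise coordinate, each harmonic of either parity obeys $(\partial_t^2-\partial_x^2+V_\ell)\Psi=0$. The potentials are
\begin{align}
 V_\ell^{\rm even}&=\frac{f}{r^2\bar\nu^2}\left[2\nu^2(\bar\nu+1)+\frac{18M^2}{r^2}\Bigl(\nu+\frac Mr\Bigr)\right],\nonumber\\
 V_\ell^{\rm odd}&=\frac{f}{r^2}\left[\ell(\ell+1)-\frac{6M}{r}\right],
\end{align}
where $\nu=(\ell-1)(\ell+2)/2$ and $\bar\nu=\nu+3M/r$. The amplitudes of the metric are
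\begin{align}
 K&=\partial_x\Psi+\left(\frac{\nu+1}{r}-\frac{3Mf}{r^2\bar\nu}\right)\Psi ,\nonumber\\
 H&=r\partial_rK+\frac{\bar\nu}{f}\left(\frac{\nu+1}{r}\Psi-K\right)\label{reconstruct}
\end{align}
for even parity. For odd parity, $h_{t\phi}=\frac12f\,\partial_r(r\Psi)\sin\theta\,\partial_\theta Y_{\ell m}$. A travelling wave carries the energy flux $\dot\Psi^2/\mathcal N_\ell$, where $\mathcal N_\ell=64\pi(\ell-2)!/(\ell+2)!$. Hence $\Psi/\sqrt{\mathcal N_\ell}$ is a canonically normalized field in two dimensions.

At frequency $\omega$, the wave equation turns Eq.~(\ref{Phi}) into $\Phi=\alpha\Psi+\beta\,\partial_x\Psi$, with
\begin{equation}\label{alpha}
 \alpha=\frac{\ell(\ell+1)(R-M)-2R^3\omega^2}{4R(R-2M)}+O(M^{-1})
\end{equation}
and $\beta=O(1)$, uniformly in $\ell$ and $\omega$. The odd-parity coupling has the same form, with $\alpha=\varpi/2$ and $\beta=\varpi R/2f$, and with $\partial_\theta Y_{\ell m}$ in place of $Y_{\ell m}$.

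For $\omega>0$, let $\psi_\pm$ be the radial solutions that behave as $e^{\pm i\omega x}$ for $x\to\pm\infty$, and let $w_\pm=\psi_\pm'/\psi_\pm$. Primes denote $x$-derivatives. The modes of unit amplitude that come from the horizon and from infinity are
\begin{equation}
 \varphi^{\rm up}=\frac{2i\omega}{\psi_-(w_+-w_-)},\quad
 \varphi^{\rm in}=\frac{2i\omega}{\psi_+(w_+-w_-)} .
\end{equation}
In the Unruh state the first is thermal at temperature $1/8\pi M$, and the second is empty. A mode with occupation number $\bar n$ contributes $\mathcal N_\ell(2\bar n+1)|\alpha\varphi+\beta\varphi'|^2/4\omega$ to the symmetrized spectrum of $\Phi$. This gives
\begin{align}
 S_\ell(\omega)=\frac{\mathcal N_\ell\,\omega}{|w_+-w_-|^2}\biggl[&\coth(4\pi M\omega)\frac{|\alpha+\beta w_+|^2}{|\psi_-|^2}\nonumber\\
 &+\frac{|\alpha+\beta w_-|^2}{|\psi_+|^2}\biggr],\label{spectrum}
\end{align}
evaluated at $x_R=x(R)$ and extended evenly to $\omega<0$. We write $S_\ell^{\rm odd}$ for the odd-parity spectrum. The products $MS_\ell$ and $MS_\ell^{\rm odd}$ depend only on $\ell$, $M\omega$ and $R/M$.

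Let $e_a$ be the real harmonics on $X$, orthonormal for the uniform probability measure. We write $k(a)$ for the degree of $e_a$, and $d_k$ for the number of harmonics of degree $k$. By the addition theorem, $\sum_{k(a)=k}e_a(\bm n)^2=d_k$ at every point. Symmetry diagonalizes the variance in Eq.~(\ref{gram}):
\begin{equation}\label{norm}
 \|u\|^2=\sum_a\lambda_{k(a)}\hat u_a^2,\qquad
 \hat u_a=\sum_ju_jg_je_a(\bm n_j).
\end{equation}
For a static register $\lambda_0=\lambda_1=0$, and otherwise
\begin{equation}\label{lamstatic}
 \lambda_\ell=\frac{\mu^2T^2}{4\pi}\int\frac{d\omega}{2\pi}\,|\hat\chi(T\omega)|^2S_\ell(\omega),
\end{equation}
where $\hat\chi$ is the Fourier transform of $\chi$. For an orbiting register,
\begin{align}
 \lambda_m={}&\mu^2T^2\int\frac{d\omega}{2\pi}\,|\hat\chi(T\omega-Tm\varpi)|^2\nonumber\\
 &\times\sum_{\ell\ge\max(2,m)}\bigl[|Y_{\ell m}|^2S_\ell+|\partial_\theta Y_{\ell m}|^2S_\ell^{\rm odd}\bigr],\label{lamorbit}
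\end{align}
with the spherical harmonics evaluated on the equator.

\subsection{A single qubit}

The low-frequency behaviour at fixed $\ell$ is well known \cite{Page,DSS}. As $\omega\to0$, $\psi_-$ tends to the static solution that equals one at the horizon. Furthermore, $|\psi_+|\to\infty$, and $w_+$ tends to the logarithmic derivative of the static solution $\psi_0$ that decays at infinity. The two static solutions are independent, since $V_\ell>0$. Both spectra are therefore continuous on the whole real line. If we normalize $\psi_0\simeq-x$ at the horizon, the Wronskian has unit modulus, and $S_\ell(0)=\mathcal N_\ell(\alpha\psi_0+\beta\psi_0')^2/4\pi M$.

In terms of $z=r/M-1$ and the Legendre function $Q_\ell$, the decaying static perturbation is
\begin{equation}
 H=(z^2-1)\,\partial_z^2Q_\ell ,\qquad K=H+2\,\partial_zQ_\ell .
\end{equation}
Near the horizon $K\simeq-(\nu+1)\ln(z-1)$, and Eq.~(\ref{reconstruct}) gives $\Psi\simeq2MK/(\nu+1)\simeq-x$, as required. We obtain
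\begin{equation}\label{Szero}
 S_\ell(0)=\frac4M\frac{(\ell-2)!}{(\ell+2)!}\left[z(z+1)\,\partial_z^2Q_\ell+\frac{2\,\partial_zQ_\ell}{z-1}\right]^2
\end{equation}
at $r=R$.

The bounds of the next section allow us to take $T/M\to\infty$ under the sum over $\ell$. The coherence of one static clock with $g=1$ then decays with exponent $\Gamma T\int\chi^2$, where
\begin{equation}
 \Gamma=\frac{\mu^2}{8\pi}\sum_{\ell\ge2}(2\ell+1)S_\ell(0)
 \;\simeq\;\frac{4\mu^2M^5}{15\pi R^6}.
\end{equation}
The last form holds for $R\gg M$, where $S_2(0)\simeq32M^5/75R^6$.

This value provides a check of the normalization. A mass pattern $\varepsilon Y_{20}$ produces a tidal field with $\mathcal E_{ab}\mathcal E^{ab}=24\pi\varepsilon^2/5R^6$, and the hole absorbs the power $\frac{16}{45}M^6\dot{\mathcal E}_{ab}\dot{\mathcal E}^{ab}$ \cite{Poisson}. The friction coefficient is thus $128\pi M^6/75R^6$. Multiplying it by twice the Hawking temperature reproduces $S_2(0)$.

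\section{High multipoles}\label{sec:barrier}

\subsection{Tunnelling through the potential barrier}

The exponential suppression of high harmonics is familiar from the radiation of particles on circular orbits \cite{GSR}. We need a version that remains valid as $\omega\to0$, and we derive it here.

Let $\ell\to\infty$ with $\omega>0$ and $\omega/\ell\to b$, where $0\le b<\sqrt{f(R)}/R$. The function $\kappa=(f/r^2-b^2)^{1/2}$ is positive on an interval $(x_-,x_+)$ that contains $x_R$ and the light ring $r=3M$. Both potentials have the form $V=\ell(\ell+1)fr^{-2}[1+O(\ell^{-2})]$, and the error may be differentiated with respect to $M/r$.

Put $y=|\psi_-|$, and fix a point $x_1\in(x_-,x_R)$ inside the light ring. For large $\ell$, $V$ increases on $(-\infty,x_1]$. Conservation of flux gives $|\psi_-'|^2=y'^2+\omega^2/y^2$. The derivative of $|\psi_-'|^2+(\omega^2-V)y^2$ is $-V'y^2$, and integration from the horizon yields
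\begin{equation}\label{energy}
 y'^2+\omega^2\Bigl(y-\frac1y\Bigr)^2=\int_{-\infty}^x\!d\tilde x\,V'(\tilde x)\bigl[y(x)^2-y(\tilde x)^2\bigr].
\end{equation}
This has two consequences on $(-\infty,x_1]$. First, $y\ge1$. Otherwise, at the minimum of $y$ the left side would be positive and the right side would not. Secondly, dropping the last term gives
\begin{equation}
 y'^2\le2\omega^2+(V-\omega^2)y^2 .
\end{equation}
Hence $y\le2$ up to the point $x_h$ where $V=\omega^2/2$. Since $V\le C\ell^2/(M^2+x^2)$, we have $\omega|x_1-x_h|\le C\ell$. Gronwall's inequality now shows that for $x\le x_1$
\begin{equation}\label{gronwall}
 1\le y(x)\le C\ell\,\exp\int_{-\infty}^x(V-\omega^2)_+^{1/2}\,d\tilde x .
\end{equation}
In particular, $y\le C\ell$ at the turning point, where $V=\omega^2$.

Next, we use the equation $y''=(V-\omega^2+\omega^2/y^4)\,y$. It shows that $y$ is convex beyond the turning point. If $y'(x_1)\le0$, then $y$ decreases all the way from the turning point to $x_1$. On a fixed interval ending at $x_1$ we have $y''\ge c\ell^2y/M^2$, so $y$ would be at least $e^{c\ell}y(x_1)$ at the turning point. This contradicts Eq.~(\ref{gronwall}). Therefore $y'(x_1)>0$ for large $\ell$, and $y$ is exponentially large on every fixed interval $[x_2,x_R]$ with $x_2>x_1$.

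On such an interval the positive function $\gamma=y'/\ell y$ obeys
\begin{equation}
 \gamma'=\ell\,[\kappa^2+o(1)-\gamma^2].
\end{equation}
Whenever $\gamma$ differs from $\kappa$ by a fixed amount, it moves towards $\kappa$ at a rate of at least $c\ell(M^{-2}+\gamma^2)$. Since $x_1$ and $x_2$ are arbitrary, $\gamma\to\kappa$ uniformly on compact subsets of $(x_-,x_R]$. We integrate $\gamma$ from $x_1$ to $x_R$, bound $y(x_1)$ by Eq.~(\ref{gronwall}), and let $x_1\to x_-$. The same argument, run inward from infinity, applies to $\psi_+$. At $x_R$ we find
\begin{equation}\label{jost}
 \ell^{-1}\ln|\psi_\pm|\to\xi_\pm(b),\qquad w_\pm/\ell\to\mp\kappa .
\end{equation}
Here we used $|{\rm Im}\,w_\pm|=\omega/|\psi_\pm|^2$. For $b=0$ we have $\xi_+=\infty$, and the lower bound in Eq.~(\ref{gronwall}) is all that is needed for $\psi_+$.

We substitute this into Eq.~(\ref{spectrum}). The factor $M\omega\coth(4\pi M\omega)$ lies between $1/4\pi$ and $C\ell$, and $M|\alpha+\beta w_\pm|\le C\ell^2$. For both parities it follows that
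\begin{equation}\label{wkb}
 \limsup\ \ell^{-1}\ln(MS_\ell)\le-2\xi(b).
\end{equation}
For even parity and $b=\varpi$, the numerator in Eq.~(\ref{alpha}) is asymptotic to $\ell^2(R-M)$ in the static case, and to $\ell^2(R-3M)$ in the orbiting case. Both are positive, so $M|\alpha+\beta w_\pm|\ge c\ell^2$. In the orbiting case $M\omega$ is of order $\ell$, and in the static case the second term of Eq.~(\ref{spectrum}) is negligible. Thus
\begin{equation}\label{wkbexact}
 \ell^{-1}\ln(MS_\ell)\to-2\xi\quad\text{when}\quad\omega/\ell\to\varpi .
\end{equation}

\subsection{The noise felt by the register}

Fix a small $\delta>0$. The function $\xi(b)$ is continuous and nonincreasing, so we can choose $b_0>\varpi$ with $\xi(b_0)>\xi-\delta/2$. Equation~(\ref{wkb}) holds along every sequence, and each spectrum is continuous. By compactness,
\begin{equation}\label{lowfreq}
 MS_\ell(\omega)\le Ce^{-2(\xi-\delta/2)\ell}\quad\text{for }|\omega|\le b_0\ell ,
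\end{equation}
for all $\ell$ and both parities.

For the remaining frequencies a crude bound is enough. Since $V\ge0$, the Green function of $-\partial_x^2+V+M^{-2}$ is smaller than the free one. Completeness of the modes then gives, for every $x$,
\begin{equation}
 \int_0^\infty\frac{d\omega}{2\pi}\,\frac{|\varphi^{\rm in}(x)|^2+|\varphi^{\rm up}(x)|^2}{\omega^2+M^{-2}}\le\frac M2 .
\end{equation}
For $\omega\ge b_0\ell$, the radial equation bounds $|\varphi|+M|\varphi'|$ at $x_R$ by $C(M\omega)^2$ times the root mean square of $\varphi$ over a fixed interval. Together with Eq.~(\ref{alpha}), this shows that
\begin{equation}\label{highfreq}
 M^2\int_{b_0\ell}^\infty d\omega\,(M\omega)^{-10}S_\ell(\omega)\le C .
\end{equation}
In this range $|\omega-m\varpi|\ge c|\omega|$, and $\hat\chi$ decays faster than any power. These frequencies therefore contribute less than $C\Theta(M/T)^2$ to $\sum_kd_k\lambda_k$. Because $\mu\le1$, this is at most $C/\Theta$.

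We insert Eq.~(\ref{lowfreq}) into Eqs.~(\ref{lamstatic}) and (\ref{lamorbit}), and absorb the powers of $\ell$ in the exponent. In both arrangements,
\begin{equation}\label{upper}
 \lambda_k\le C\Theta e^{-2(\xi-\delta)k}+\zeta_k,\qquad\sum_kd_k\zeta_k\le C/\Theta ,
\end{equation}
with $\zeta_k\ge0$. For a lower bound we keep only the even-parity term with $\ell=k$, and the frequencies within $1/T$ of $k\varpi$. Since $|Y_{kk}|^2\ge c$ on the equator, Eq.~(\ref{wkbexact}) gives
\begin{equation}\label{lower}
 \lambda_k\ge c\,\Theta e^{-2(\xi+\delta)k}\qquad(k\ge k_0).
\end{equation}
The constants and $k_0$ depend on $\delta$.

These two inequalities are all that we will need from gravity. They also hold in the Hartle-Hawking state, in which the second term of Eq.~(\ref{spectrum}) carries the same thermal factor as the first. Their connection with Eq.~(\ref{Sigma}) is the elementary sum
\begin{equation}\label{sum}
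 \frac12\sum_kd_k\,(\ln\Theta-2\xi k)_+=[1+o(1)]\,\Sigma(\Theta),
\end{equation}
in which $d_k=2k+1$ on the sphere, and $d_k=2$ for $k\ge1$ on the circle.

\section{Protected states of an ensemble of qubits}\label{sec:protected}

When the clocks are at distinct points, no two basis states span an exactly decoherence-free subspace. Indeed, by Eq.~(\ref{lower}), $\|u\|=0$ would make $\sum_ju_jg_j\delta_{\bm n_j}$ a finite sum of harmonics, and this forces $u=0$. We now show that there are very large subspaces that are almost decoherence free.

For $u\in\{0,\pm1\}^N$, the addition theorem gives $\sum_{k(a)=k}\hat u_a^2\le N^2d_k$. Choose $L=\lceil\ln\Theta/(2\xi-4\delta)\rceil$. By Eq.~(\ref{upper}), the degrees above $L$ contribute at most
\begin{equation}
 CN^2\bigl(Le^{-2\delta L}+\Theta^{-1}\bigr)\le\frac1{2N^2}
\end{equation}
to $\|u\|^2$. The inequality holds for large $\Theta$, because $\ln N=o(\ln\Theta)$.

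There remain $n_L=O(L^d)$ harmonics. For each of them, we divide the range of the coordinate $\sqrt{\lambda_{k(a)}}\,\hat s_a$ into intervals of length $1/(N\sqrt{2n_L})$. We put two strings in the same class when all their coordinates fall in the same intervals. Any two strings in a class then satisfy $\|s-s'\|\le1/N$. The logarithm of the number of classes is at most
\begin{align}
 &\sum_{k\le L}d_k\ln\bigl(2+2N^2\sqrt{2n_Ld_k\lambda_k}\bigr)\nonumber\\
 &\quad\le\frac12\sum_kd_k\bigl[\ln\Theta-2(\xi-\delta)k\bigr]_++n_L\,o(\ln\Theta).
\end{align}
The last term is $o(\Sigma)$. We use Eq.~(\ref{sum}) and let $\delta\to0$, to conclude that $e^{[1+o(1)]\Sigma}$ classes suffice.

The largest class contains at least $2^Ne^{-[1+o(1)]\Sigma}$ strings. Let $s^0$ be one of them. By Eq.~(\ref{gram}), every $|v_s\rangle$ in the class lies within $1/N$ of $e^{i\vartheta_s}|v_{s^0}\rangle$, for a known phase $\vartheta_s$. The states $|s\rangle$ are orthogonal, so every normalized superposition in this class obeys
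\begin{equation}
 \Bigl\|\sum_sc_s|s\rangle|v_s\rangle-\sum_sc_se^{i\vartheta_s}|s\rangle|v_{s^0}\rangle\Bigr\|\le\frac1N .
\end{equation}
The same holds when the $c_s$ are vectors of a reference system. The second state is a product of register and field. On the span of the class, the metric therefore causes a known phase drift and almost nothing else.

Finally, the entropy of an initially pure register equals that of the field state $\sum_s|c_s|^2|v_s\rangle\langle v_s|$. This is a mixture of states $\rho_{\rm cl}$, one for each class. Each $\rho_{\rm cl}$ has rank at most $2^N$, and has an eigenvalue of at least $1-N^{-2}$. Its entropy is thus at most $2\ln2$. The entropy of the mixture exceeds this by at most the logarithm of the number of classes. This proves statement (i).

\section{Decoherence of a generic ensemble}\label{sec:generic}

Some registers do better than statement (i) guarantees. Two identical clocks at the same point, for instance, store a qubit indefinitely. In this section we show that generic registers do not. The calculation extends the first-moment method for random number partitioning \cite{KKLO} to sums of harmonics.

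\subsection{The fidelity of a memory}

Let $\|G\|$ be the largest eigenvalue of $G$. Since $\|G\|\openone-G$ is a positive matrix, entrywise multiplication by it is a completely positive map. The output of the memory, together with a reference system, is therefore at most $\|G\|$ times the output of complete dephasing. The latter state is separable, and remains so under any recovery, even one assisted by classical communication. Its overlap with a maximally entangled state of dimension $D$ is at most $1/D$ \cite{Horodecki}. Consequently
\begin{equation}\label{fidelity}
 F\le\frac{\|G\|}{D},\qquad\|G\|\le\max_s\sum_{s'}e^{-\|s-s'\|^2/2}.
\end{equation}
The product state in statement (ii) evolves into $G/2^N$, so its final entropy is at least $N\ln2-\ln\|G\|$. It remains to bound $\|G\|$.

\subsection{The probability of a coincidence}

Choose $\Theta'\le\Theta$, write $\Sigma'=\Sigma(\Theta')$, and consider only the first $N'$ clocks. We assume that $N'\to\infty$, and that $\Sigma'/N'$ stays bounded away from zero and infinity. Let $L=\lfloor\ln\Theta'/2\xi\rfloor$, so that $N'$ is of order $L^{d+1}$.

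We divide $X$ into $J=\lceil L^{d+1/2}\rceil$ cells of equal measure and of diameter $O(J^{-1/d})$ \cite{RSZ}. The mean number of clocks in a cell is of order $L^{1/2}$, which is much larger than $\ln J$. By Chernoff's bound, with probability tending to one no cell contains more than $[1+o(1)]N'/J$ clocks. We fix such positions, and write $\mathbb E$ for the average over the $g_j$.

The cells are small on the scale $1/L$. More precisely, every combination $P$ of harmonics of degree at most $L$ satisfies a sampling inequality of Marcinkiewicz-Zygmund type \cite{MNW}:
\begin{equation}\label{osc}
 \frac1J\sum_{\rm cells}({\rm osc}\,P)^2\le\eta^2\!\int_X\!P^2,\quad\eta=CLJ^{-1/d}\to0 .
\end{equation}
Here ${\rm osc}\,P$ is the oscillation of $P$ over a cell. To see this, note that Sobolev's inequality bounds $|\nabla P|^2$ near a cell by $CL^d\sum_{i=1}^3L^{2-2i}\int|\nabla^iP|^2$, integrated over a ball of radius $2/L$. Each point lies in $O(JL^{-d})$ of these balls, and $\int_X|\nabla^iP|^2\le CL^{2i}\int_XP^2$. Multiplying by the squared diameter of the cells gives Eq.~(\ref{osc}).

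Now fix an integer $q$, and take any $u^1,\dots,u^q\in\{0,\pm1\}^{N'}$. To clock $j$ we associate the vector $\bm u_j=(u_j^1,\dots,u_j^q)$. Let $r_c$ be the rank of the vectors $\bm u_j$ that belong to cell $c$, and let $r=\sum_cr_c$. We will show that, uniformly in the $u^i$,
\begin{equation}\label{key}
 \mathbb E\exp\Bigl(-\frac18\sum_{i=1}^q\|u^i\|^2\Bigr)\le e^{-[1-o(1)]\,r\,\Sigma'/J}.
\end{equation}

Define $\bar\lambda_k=c\,\Theta'e^{-2(\xi+\delta)k}$ for $k_0\le k\le L$, and $\bar\lambda_k=0$ otherwise. By Eq.~(\ref{lower}), $\lambda_k\ge\bar\lambda_k$. Let $\bm e(\bm n)$ be the vector of all harmonics of degree at most $L$, and put $\Lambda=\openone_q\otimes{\rm diag}(\bar\lambda_{k(a)})$. In each cell we select $r_c$ clocks whose $\bm u_j$ are linearly independent. Let $A$ be the matrix with the $r$ selected columns $\bm u_j\otimes\bm e(\bm n_j)$, and let $\bm g$ collect the corresponding $g_j$. When the other $g_j$ are held fixed,
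\begin{equation}
 \sum_i\|u^i\|^2\ge|\Lambda^{1/2}(A\bm g+\bm a)|^2
\end{equation}
for a constant vector $\bm a$. The probability density of $\bm g$ is at most $\Delta^{-r}e^{r/8}e^{-|\bm g|^2/8}$. Performing the Gaussian integral, we find that the left side of Eq.~(\ref{key}) is at most
\begin{equation}\label{gauss}
 C^r\det(\openone+A^T\Lambda A)^{-1/2}.
\end{equation}

To estimate the determinant, let $O$ be a block-diagonal matrix that orthonormalizes the selected $\bm u_j$ within each cell. Only finitely many blocks can occur, so $\|O\|\le C$. Put $B=J^{-1/2}AO$. Let $B_0$ be the matrix obtained from $B$ by moving the clocks of each cell $c$ to one point $\bm n_c$ of that cell. Then
\begin{equation}
 B_0B_0^T\le\openone_q\otimes\frac1J\sum_c\bm e(\bm n_c)\bm e(\bm n_c)^T .
\end{equation}
Equation~(\ref{osc}) gives $\|B_0\|\le1+\eta$ and $\|B-B_0\|\le C\eta$. Hence $\tilde B=B/(1+C\eta)$ has norm at most one. For large $J$, it is the product of $A$ with a matrix of norm at most one. It follows that
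\begin{align}
 \ln\det(\openone+A^T\Lambda A)&\ge\ln\det(\openone+\tilde B^T\Lambda\tilde B)\nonumber\\
 &\ge{\rm Tr}\bigl[\tilde B^T\ln(\openone+\Lambda)\tilde B\bigr].\label{jensen}
\end{align}
The second step is Jensen's inequality for the concave function $\ln(1+\lambda)$, which vanishes at zero, applied in each eigenvector of $\tilde B^T\Lambda\tilde B$.

By the addition theorem, each column of $B_0$ would contribute exactly $J^{-1}\sum_kd_k\ln(1+\bar\lambda_k)$ to this trace. Moving a point within its cell changes the degree-$k$ part of $\bm e$ by at most $C\eta\sqrt{d_k}$, because $\sum_{k(a)=k}|\nabla e_a|^2\le k(k+1)d_k$. The trace is therefore at least
\begin{equation}
 (1-C\eta)\frac rJ\sum_kd_k\ln(1+\bar\lambda_k)\ge[1-O(\delta)-o(1)]\frac{2r\Sigma'}{J},
\end{equation}
where we used Eq.~(\ref{sum}). The factor $C^r$ in Eq.~(\ref{gauss}) is negligible, since $\Sigma'/J\to\infty$. As $\delta$ is arbitrary, Eq.~(\ref{key}) follows.

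\subsection{The loss of quantum information}

To prove statement (ii), take $N'=\lfloor W/\ln2\rfloor$, and choose $\Theta'$ such that $\Sigma'=N'\ln2$. For strings on the first $N'$ clocks, define
\begin{equation}
 Z=\max_{s^0}\sum_se^{-\|s-s^0\|^2/8}.
\end{equation}
Then $Z^q$ is at most the sum of $\exp(-\frac18\sum_i\|s^i-s^0\|^2)$ over all $s^0,s^1,\dots,s^q$. We apply Eq.~(\ref{key}) with $u^i=s^i-s^0$.

Fix $s^0$ and a cell $c$. The span of the $\bm u_j$ in this cell is one of a finite number of subspaces, and this number depends only on $q$. Each $\bm u_j$ is a vertex of $\{0,1\}^q$ or of $\{0,-1\}^q$, according to the value of $s_j^0$. A subspace of dimension $r_c$ contains at most $2^{r_c}$ vertices of either cube, because some $r_c$ coordinates determine the others. The sum over the cell is thus at most
\begin{equation}
 C\max_{r_c\le q}\,2^{[1+o(1)]r_cN'/J}\,e^{-[1-o(1)]r_c\Sigma'/J}=e^{o(N'/J)} .
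\end{equation}
Multiplying over the cells and summing over $s^0$ gives $\mathbb EZ^q\le2^{N'}e^{o(N')}$. For any $\epsilon>0$ we may choose $q>\ln2/\epsilon$. Markov's inequality then shows that $Z\le e^{\epsilon N'}$ with probability tending to one.

We now return to the whole register. In the sum in Eq.~(\ref{fidelity}), fix $s$ and the last $N-N'$ bits of $s'$. Then $s'-s=s''-a$, where $s''$ is a string on the first $N'$ clocks and $a\in\mathbb R^N$ is fixed. If $s^0$ is the string on those clocks that is closest to $a$, then $\|s''-s^0\|\le2\|s''-a\|$. The sum over $s''$ is therefore at most $Z$, and
\begin{equation}
 \|G\|\le2^{N-N'}Z\le2^Ne^{-[1-o(1)]W}.
\end{equation}
This gives Eq.~(\ref{converse}), and a final entropy of at least $[1-o(1)]W$. The matching upper bound on the entropy follows from statement (i) and the dimension of the register.

For statement (iii) we take $N'=N$, $\Sigma'=(1+\epsilon)N\ln3$ and $q=1$. Now $r$ is the number of cells in which $u$ does not vanish, so Eq.~(\ref{key}) gives
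\begin{align}
 &\mathbb E\sum_{u\ne0}e^{-\|u\|^2/2}\nonumber\\
 &\quad\le\left(1+3^{[1+o(1)]N/J}e^{-[1-o(1)]\Sigma'/J}\right)^J-1 .
\end{align}
The second term in parentheses is at most $e^{-c\sqrt L}$, while $J$ grows only as a power of $L$. The right side tends to zero. By Eq.~(\ref{fidelity}), $\|G\|\to1$ in probability, which completes the proof. In particular, the fidelity $(2F+1)/3$ of teleportation through a stored half of a Bell pair \cite{Horodecki} is then asymptotically no better than the classical value $2/3$.

\subsection{The lifetime of a memory}

Statements (i) and (ii) together show that a generic register loses $\min(N,\Sigma/\ln2)$ qubits, to leading order. For $0<\phi<1$, a fraction $\phi$ of its qubits can be kept until
\begin{equation}\label{lifetime}
 \ln\frac{\mu^2T}{M}\simeq\begin{cases}
 [24\xi^2(1-\phi)N\ln2]^{1/3}&\text{(static)},\\[2pt]
 [4\xi(1-\phi)N\ln2]^{1/2}&\text{(orbiting)},
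 \end{cases}
\end{equation}
and no longer. For a single encoded qubit, the logarithm of the lifetime lies between the value for $\phi=0$ and the same expression with $\ln3$ in place of $\ln2$. We have not closed this last gap, which is a factor of $1.17$ in the static case.

For a static shell at a small proper height $\varrho$ above the horizon, $\xi\simeq\varrho/2M$. The loss is then proportional to the area $\mathcal A$ of the horizon:
\begin{equation}
 \Sigma\simeq\frac{\mathcal A}{96\pi\varrho^2}\,(\ln\Theta)^3 .
\end{equation}

As an illustration of the scales involved, take static clocks with $\Omega=10^{15}\,{\rm s}^{-1}$ at $R=6M$ outside a black hole of one solar mass. Then $\xi\approx2.3$ and $\mu\approx4\times10^{-29}$. After $10^{64}$ years, which is still short compared with the evaporation time, $\Theta\approx10^{20}$ and every individual clock has long since decohered. Yet $\Sigma/\ln2$ is only about $10^3$ qubits. This figure is the leading asymptotic term, and the corrections at such values need not be small.

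\section{Conclusions}

We have calculated the gravitational decoherence of many qubits outside a Schwarzschild black hole, with the metric fluctuations derived from the quantized linear field and a conserved source. The entropy produced in a static register grows as the cube of the logarithm of time, and that in an orbiting register as the square. The coefficients are fixed by tunnelling through the potential barrier of the hole. To leading order, this entropy is also the amount of quantum information that a generic register must give up. The rest can be stored passively, for times that are stretched exponentials in the number of qubits.

These are statements about linearized gravity with prescribed sources. They do not include evaporation, the scattering of Hawking quanta by the apparatus, or its recoil. The protected subspaces were obtained by counting, and we have given no efficient way to encode into them or to undo their phase drift. The bounds on fidelity allow any encoding and any recovery, but not error correction during storage. Rotating black holes, and registers that extend in the radial direction, remain to be treated.

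\end{document}
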